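\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\elli}{\mathcal{A}_{|D|}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Boundary Lefschetz fibrations and stable structures]{A direct construction of stable generalized complex structures from boundary Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalcanti, Klaasse and Witte proved that a homologically essential boundary Lefschetz fibration on a four-manifold has a compatible elliptic symplectic form, which under an orientation condition induces a self-crossing stable generalized complex structure. We give a short, self-contained proof. It applies Thurston's partition of unity argument once, on the whole compact manifold. Nothing has to be glued in at the crossings, because there the fibre part of the form is fixed by its cohomology class.
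\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fibrations and symplectic forms}
A map from a four-manifold to a surface can be turned into a symplectic form in two stages. One finds a closed two-form which is positive on the fibres, and then adds a large area form from the base. Thurston \cite{Thu} did this for surface bundles, and Gompf \cite[Theorem 10.2.18]{GS} for Lefschetz fibrations. Boundary Lefschetz fibrations may also have the singularities of a toric moment map: their fibres collapse to circles over the edges of the base and to points over its corners.

\subsection{Generalized complex structures}
The geometry which matches these maps is that of stable generalized complex structures. Such a structure is symplectic away from a locus $D$ of codimension two. It is encoded by a symplectic form on a Lie algebroid, the elliptic tangent bundle, subject to conditions on its residues \cite{CG,CKW1}. Cavalcanti and Klaasse \cite{CK} constructed these forms from fibrations when $D$ is embedded. Cavalcanti, Klaasse and Witte \cite{CKW2} then allowed $D$ to have double points, which lie over the corners of the base.

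At a double point the residue conditions force the fibre part and the base part of the form to have the same size, so the base part cannot be multiplied by a large constant. The proof in \cite{CKW2}, the only one we know of, gets around this by deleting the double points. It applies a non-compact version of \cite[Theorem 7.1]{CK}, which rests on a general Gompf--Thurston theory for Lie algebroids. It then glues in a model at each deleted point, interpolating across three nested neighbourhoods and rescaling a second time.

\subsection{Results}
We give a direct proof of the following result, which is \cite[Theorem 3.23]{CKW2}.

\begin{maintheorem}
Let $f\colon (M^4,D)\to(N^2,\partial N)$ be a homologically essential boundary Lefschetz fibration with connected fibres, with $M$ and $N$ compact, connected and oriented. Then there is an elliptic symplectic form on $M$ which is compatible with $f$ and has zero elliptic residue and imaginary parameter. If $D$ is co-orientable and each of its connected components has parity $1$, this form induces a stable generalized complex structure.
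\end{maintheorem}

\subsubsection*{Method}
Exact elliptic forms vanish at a double point. Thurston's corrections therefore cannot change the value of a form there, and a period computation shows that this value is already the right one. So we keep the double points, correct a reference form along one fibre at a time, and patch the corrections once. The resulting form $\eta$ is positive on the fibres and satisfies $\eta^2=0$ at the double points. Near these points no rescaling is needed, and the answer is
\[
\omega=\eta+f^*\big((1+\lambda h)\,\sigma\big).
\]
Here $\sigma$ is a logarithmic area form on $N$, the function $h\geq0$ vanishes exactly at the corners, and $\lambda$ is a large constant. The argument does not use the theorem of \cite{CK}, Gompf's theorem, or any gluing of models. It covers the case of embedded or empty $D$ at the same time.

\subsubsection*{Earlier work}
The patching of primitives is Thurston's idea, and our treatment of nodal fibres is a version of Gompf's. Rescaling by a function on the base also occurs in \cite{CKW2}. Three auxiliary statements are known:
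\begin{itemize}
\item Corollary~\ref{cor:cohom} is \cite[Lemma 2.13]{CKW2}, and the passage from local to global is Deligne's method \cite{Del}, as used in \cite{CG,CKW2,Wit};
\item Proposition~\ref{prop:gcs} is a special case of the correspondence of \cite{CG,CKW1};
\item Lemma~\ref{lem:normal} combines normal forms from \cite{CK,CKW2}.
\end{itemize}
We prove all three, the first two from a single Poincar\'e lemma. Only basic differential topology, sheaf theory and the spinor description of generalized complex structures are quoted.

\subsection*{Organisation of the paper}
Section~\ref{sec:elliptic} deals with elliptic forms, their cohomology and their relation to generalized complex structures. Section~\ref{sec:fibrations} describes the fibrations near $D$ and proves the theorem.

\section{Elliptic forms and generalized complex structures}\label{sec:elliptic}
In this section we fix terminology, prove a Poincar\'e lemma and draw two consequences from it. Throughout, $M$ is a closed oriented four-manifold.

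\subsection{Divisors and residues}
\begin{definition}
An \textbf{elliptic divisor} is an ideal $I_{|D|}\subset C^\infty(M)$ with the following property. Each point is the centre of a coordinate ball $V\subset\cc^k\times\rr^{4-2k}$, with coordinates $(z_i,y_j)$ and $k\in\{0,1,2\}$, on which the ideal is generated by $|z_1\cdots z_k|^2$. We call $V$ a \textbf{standard ball}. The centres with a given $k$ form the set $D[k]$, and $D=D[1]\cup D[2]$.
\end{definition}

By the Morse--Bott lemma these are the self-crossing elliptic divisors of \cite{CKW1}. The vector fields preserving $I_{|D|}$ are the sections of the \textbf{elliptic tangent bundle} $\elli$. Writing $z_i=r_ie^{\sqrt{-1}\theta_i}$, it has the dual frames
\[
r_i\partial_{r_i},\ \partial_{\theta_i},\ \partial_{y_j}\qquad\text{and}\qquad d\log r_i,\ d\theta_i,\ dy_j .
\]
An \textbf{elliptic form} is a form on $M\setminus D$ whose coefficients in this coframe extend smoothly over $D$. Its value at a point of $D$ is the value of this extension. The top wedge of the coframe is a smooth volume form divided by $|z_1\cdots z_k|^2$, so the orientation of $M$ orients $\elli$.

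At a point of $D[1]$, the kernel of $\elli\to TM$ is spanned by $r\partial_r$ and $\partial_\theta$, and it acts faithfully on the normal space of $D$ by linearisation. Here $r\partial_r$ acts as the identity, and $\pm\partial_\theta$ are the only elements with square $-1$. Hence, along $D[1]$, the first is independent of the chart, and the second depends only on the orientation which $z$ gives to the normal space.

\begin{definition}
An \textbf{elliptic symplectic form} is a closed elliptic two-form $\omega$ which is nondegenerate on $\elli$. It has \textbf{zero elliptic residue} if $\omega(r\partial_r,\partial_\theta)=0$ along $D[1]$. It has \textbf{imaginary parameter} if, in addition, at each point of $D[2]$
\[
|\omega(r_1\partial_{r_1},r_2\partial_{r_2})|=|\omega(\partial_{\theta_1},\partial_{\theta_2})|,\qquad
\omega(r_1\partial_{r_1},\partial_{\theta_2})=\omega(r_2\partial_{r_2},\partial_{\theta_1})=0 .
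\]
\end{definition}

A \textbf{co-orientation} of $D$ is an orientation of the normal bundle of $D[1]$. Given one, the \textbf{index} of $p\in D[2]$ is $+1$ if coordinates $(z_1,z_2)$ which define the co-orientation also define the orientation of $M$, and $-1$ otherwise. The \textbf{parity} of a connected component of $D$ is the product of the indices of its double points. (The statement of \cite[Theorem 3.23]{CKW2} calls it the index of the component.)

\subsection{Cohomology}
Let $\Omega_0^\bullet$ be the sheaf of elliptic forms $\beta$ with \textbf{zero radial residue}, meaning that $\iota_{r\partial_r}\beta=0$ at all points of $D[1]$. In a standard ball this says that the coefficient of every monomial containing $d\log r_i$ vanishes on $\{z_i=0\}$. This sheaf of algebras contains the smooth forms and the $d\theta_i$. It is preserved by $d$, because the coframe is closed, all the frame fields are tangent to $\{z_i=0\}$, and $r_i\partial_{r_i}$ vanishes there.

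For an elliptic form $\beta$ on a standard ball, let $\hat\beta$ be obtained by deleting all monomials which contain some $dy_j$ and freezing the other coefficients at the centre.

\begin{lemma}\label{lem:poincare}
A closed elliptic form $\beta$ on a standard ball can be written as $\beta=\hat\beta+d\alpha$ with $\alpha$ elliptic. If $\beta$ lies in $\Omega_0^\bullet$, then $\hat\beta$ involves only the $d\theta_i$, and $\alpha$ can be taken in $\Omega_0^\bullet$.
\end{lemma}
\begin{proof}
The dilation $m_s(x)=sx$ fixes $d\log r_i$ and $d\theta_i$, and multiplies $dy_j$ by $s$. So $m_s^*\beta$ is a smooth family of elliptic forms for $s\in[0,1]$, equal to $\hat\beta$ at $s=0$. Hence $\gamma_s=(m_s^*\beta-\hat\beta)/s$ is a smooth family of closed elliptic forms. The Euler field $E$ is a section of $\elli$ and $\mathcal L_E\hat\beta=0$, so
\[
\tfrac{d}{ds}\,m_s^*\beta=\mathcal L_E\gamma_s=d\iota_E\gamma_s .
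\]
Take $\alpha=\int_0^1\iota_E\gamma_s\,ds$. If $\beta\in\Omega_0^\bullet$, the coefficients of monomials containing some $d\log r_i$ vanish at the centre, so $\hat\beta$ is as claimed. Since $m_s^*$ and $\iota_E$ preserve $\Omega_0^\bullet$, also $\alpha\in\Omega_0^\bullet$.
\end{proof}

\begin{corollary}\label{cor:cohom}
Every class in $H^\bullet(M\setminus D;\rr)$ is represented by a closed form in $\Omega_0^\bullet(M)$.
\end{corollary}
\begin{proof}
On a standard ball $V$, the monomials in the $d\theta_i$ span the cohomology of $\Omega_0^\bullet(V)$, by Lemma~\ref{lem:poincare}. They form a basis of the cohomology of $V\setminus D\simeq T^k$. So the inclusion of $\Omega_0^\bullet$ into the sheaf $W\mapsto\Omega^\bullet(W\setminus D)$ is an isomorphism on the cohomology of stalks. A map of bounded complexes of fine sheaves with this property is an isomorphism on the cohomology of global sections \cite[Section 8.1]{Voi}.
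\end{proof}

\subsection{Stable generalized complex structures}
We use the description by spinors \cite{Gua}. A \textbf{generalized complex structure} consists of a closed real three-form $H$ and a line bundle $K\subset\wedge^\bullet T^*_\cc M$ whose local generators $\rho$ satisfy three conditions:
\begin{itemize}
\item $\rho$ is a pure spinor;
\item the Mukai pairing $(\rho,\bar\rho)$ vanishes nowhere;
\item the annihilator of $\rho$ is involutive for the $H$-twisted Courant bracket.
\end{itemize}
For a nowhere vanishing $\rho$, the first and third conditions hold everywhere once they hold on a dense open set. They hold for $\rho=e^\Theta$ whenever $\Theta$ is a complex two-form with $d\Theta+H=0$.

The structure is \textbf{stable} if the degree zero part $\rho_0$ of a suitable local generator has the form $z_1\cdots z_k$ in local coordinates. An elliptic symplectic form $\omega$ \textbf{induces} it if $|\rho_0|^2$ generates $I_{|D|}$ and, on $M\setminus D$, the bundle $K$ is spanned by $e^\Theta$ with $\Im\Theta=\omega$. The Poisson bivector of the structure is then $\omega^{-1}$.

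The next result is needed only for the last sentence of Theorem~\ref{th:main}. A reader who accepts the correspondence of \cite{CKW1} can skip its proof.

\begin{proposition}\label{prop:gcs}
Let $D$ be co-oriented and let $\omega$ be an elliptic symplectic form with zero elliptic residue. Suppose that at each $p\in D[2]$, in coordinates which define the co-orientation,
\begin{equation}\label{eq:value}
\omega_p=d\log r_1\wedge d\log r_2-d\theta_1\wedge d\theta_2=\Im(i\,d\log z_1\wedge d\log z_2).
\end{equation}
Then $\omega$ induces a stable generalized complex structure.
\end{proposition}
\begin{proof}
Cover $M$ by finitely many standard balls $V$ with distinct centres, whose coordinates define the co-orientation and satisfy \eqref{eq:value} at the double points. Their overlaps miss $D[2]$. Call a complex form on $V\setminus D$ \emph{logarithmic} if it lies in the algebra generated by the smooth forms and the $d\log z_j$.

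Suppose that coordinates $z$ and $z'$ of two balls vanish at a point of $D[1]$. There $d\log z'$ takes the values $1$ and $i$ on $r\partial_r$ and $\partial_\theta$. By Lemma~\ref{lem:poincare}, $d\log z'=d\log z+dg$ near that point, with $g$ smooth. So the two notions of logarithmic form agree there.

On each ball write $\omega=\hat\omega+d\alpha$. By hypothesis $\hat\omega$ is zero or is given by \eqref{eq:value}. Also $\alpha$ is the imaginary part of a logarithmic one-form, because
\[
u\,d\log r+v\,d\theta=\Im\big((v+iu)\,d\log z\big).
\]
Hence $\omega=\Im\Theta_V$ for a closed logarithmic form $\Theta_V$.

A difference $\beta=\Theta_V-\Theta_{V'}$ is real and logarithmic, and we claim that it is smooth. Near a point of $D[1]$ write $z=a+ib$. Then $z\beta$ is smooth, and hence so are $a\beta$ and $b\beta$. The identity $b(a\beta)=a(b\beta)$ shows that the coefficients of $a\beta$ vanish on $\{a=0\}$. They are therefore divisible by $a$, which proves the claim.

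Patch the $\Theta_V$ by a partition of unity to a form $\Theta$. Then $\Im\Theta=\omega$, and on each ball $\Theta-\Theta_V$ is smooth and real. So $H=-d\Theta$ is a smooth closed real form on $M$. Since $e^\Theta$ is logarithmic, $\rho=z_1\cdots z_k\,e^\Theta$ is smooth on $V$. The pairing
\[
(\rho,\bar\rho)=\pm2\,|z_1\cdots z_k|^2\,\omega^2
\]
is a smooth volume form, because $\omega$ is nondegenerate. The forms $\rho$ thus span a line bundle which extends the span of $e^\Theta$. Together with $H$, it is the required structure.
\end{proof}

\section{Boundary Lefschetz fibrations}\label{sec:fibrations}
We now describe the fibrations near $D$ and construct the symplectic form. From here on $M$ is connected, and $N$ is a compact connected oriented surface with corners. We write $Z=\partial N$, with $Z[1]$ the union of the open edges and $Z[2]$ the set of corners. Let $I_Z$ be the ideal of functions vanishing on $Z$. The vector fields tangent to $Z$ are the sections of the \textbf{log-tangent bundle} $\mathcal A_Z$. Its local coframes are $(d\log x,dt)$ along an edge $\{x=0\}$ and $(d\log x_1,d\log x_2)$ at a corner.

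\subsection{Normal forms}
\begin{definition}[\cite{CKW2}]
A \textbf{boundary Lefschetz fibration} is a smooth surjection $f\colon M\to N$ such that:
\begin{itemize}
\item $f^*I_Z=I_{|D|}$ is an elliptic divisor, $f^{-1}(Z[k])=D[k]$ for $k=1,2$, and $f\colon D[1]\to Z[1]$ is a submersion;
\item $f$ is injective on the set $\Delta$ of its critical points in $M\setminus D$, and near each of them $f=z_1^2+z_2^2$ in oriented complex charts.
\end{itemize}
It has \textbf{connected fibres} if every $F_q=f^{-1}(q)$ is connected. It is \textbf{homologically essential} if a regular fibre $F$ is nonzero in $H_2(M\setminus D;\rr)$.
\end{definition}

We fix such an $f$, with connected fibres.

\begin{lemma}\label{lem:normal}
Each $q\in Z$ has a neighbourhood $U$, with coordinates on $U$ and on $f^{-1}(U)$, such that:
\begin{enumerate}
\item if $q\in Z[1]$, then $f(z,\psi,t)=(|z|^2,t)$, where $\psi\in\rr/2\pi\zz$;
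\item if $q\in Z[2]$, then $f(z_1,z_2)=(|z_1|^2,|z_2|^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $M$ is compact, it is enough to find coordinates near $F_q$. We use the following form of the Morse lemma. Let $g\geq0$ be a smooth function of $v\in\rr^2$ and some parameters, which vanishes at $v=0$ and has positive definite Hessian in $v$ there. Taylor's formula gives $g=\langle Qv,v\rangle$ near $\{v=0\}$, for a smooth positive definite matrix function $Q$. So $g=|w|^2$ with $w=Q^{1/2}v$.

(1) Take coordinates $(x,t)$ at $q$ with $x\geq0$. The fibre $F_q$ is a circle, and it has an annular neighbourhood in $D$ with coordinates $(\psi,f^*t)$. Since $M$ is orientable, the annulus has a trivial tubular neighbourhood, over which we extend $\psi$. The function $f^*x$ generates $I_{|D|}$, so the Morse lemma gives $f^*x=|z|^2$. Then $(z,\psi,f^*t)$ are coordinates near $F_q$.

(2) Here $F_q$ is a single point $p$. Take coordinates $x_1,x_2\geq0$ at $q$ and put $g_i=f^*x_i$. On a standard ball at $p$ we have $g_1g_2=u|z_1|^2|z_2|^2$ with $u>0$. Each $g_i$ has a minimum at $p$, so the quadratic parts of $g_1$ and $g_2$ multiply to $u(p)|z_1|^2|z_2|^2$. By unique factorisation of real polynomials we may number the $z_i$ so that the quadratic part of $g_i$ is a positive multiple of $|z_i|^2$. Near $p$, the function $g_1$ is then positive on $\{z_2=0\}\setminus\{p\}$, so $g_2$ vanishes on $\{z_2=0\}$. Likewise $g_1$ vanishes on $\{z_1=0\}$. The Morse lemma gives $g_i=|w_i|^2$, where $dw_i$ is a positive multiple of $dz_i$ at $p$. Use $(w_1,w_2)$ as coordinates.
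\end{proof}

In these coordinates $f^*d\log x=2\,d\log r$, and similarly at corners. So $df$ extends to a bundle map $\varphi\colon\elli\to\mathcal A_Z$, which is surjective outside the finite set $\Delta$. An elliptic symplectic form is \textbf{compatible} with $f$ if it is nondegenerate on $\ker\varphi_x$ for every $x\in M$.

Outside $\Delta$ the plane $\ker\varphi$ is oriented by the orientations of $M$ and $N$. In the first model it is spanned by $(\partial_\theta,\partial_\psi)$, and we choose the sign of $\psi$ to make this basis positive. In the second model we make both charts oriented, by swapping the indices and conjugating $z_1$ if necessary. Then $(\partial_{\theta_2},\partial_{\theta_1})$ is a positive basis of $\ker\varphi$.

By a partition of unity, choose a nowhere vanishing section $\sigma$ of $\wedge^2\mathcal A_Z^*$ which defines the orientation of $N$ and equals $\frac14\,d\log x_1\wedge d\log x_2$ near each corner. Thus
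\begin{equation}\label{eq:sigma}
f^*\sigma=d\log r_1\wedge d\log r_2\quad\text{near }D[2].
\end{equation}
Call an elliptic two-form $\beta$ \textbf{positive} at $x$ if $\beta\wedge f^*\sigma>0$ at $x$. This is an open condition, and for $x\notin\Delta$ it says that $\beta$ is a positive area form on $\ker\varphi_x$.

Finally, let $\kappa$ be the standard K\"ahler form in a Lefschetz chart at a point $p\in\Delta$. Then $\kappa^2>0$. Also $\kappa$ is positive away from $p$, since $\ker df$ is a complex line with its complex orientation.

\subsection{Construction of the symplectic form}
Assume now that $f$ is homologically essential. We begin by choosing a reference form.

\begin{lemma}\label{lem:zeta}
There is a closed $\zeta\in\Omega_0^2(M)$ with $\int_F\zeta=4\pi^2$ which has positive integral over every component of $F_q\setminus\Delta$, for all $q\in N\setminus Z$.
\end{lemma}
\begin{proof}
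All fibres over $N\setminus Z$ are homologous to $F$ in $M\setminus D$. If $F_q\setminus\Delta$ is disconnected, then $F_q$ is a union of two closed surfaces which meet transversely at the node. List these fibres as $S_j\cup S_j'$. Then $S_i\cdot S_j'=\delta_{ij}$ and $F\cdot S_j'=0$. Since $[F]\neq0$, the classes $[F],[S_1],[S_2],\dots$ are linearly independent. Choose a class in $H^2(M\setminus D;\rr)$ with value $4\pi^2$ on $F$ and $2\pi^2$ on each $S_j$, hence also on each $S_j'$. Now apply Corollary~\ref{cor:cohom}.
\end{proof}

At a double point there is no freedom left.

\begin{lemma}\label{lem:corner}
If $\beta\in\Omega_0^2(M)$ is closed and $\int_F\beta=4\pi^2$, then $\beta_p=d\theta_2\wedge d\theta_1$ at every $p\in D[2]$.
\end{lemma}
\begin{proof}
Both $r_1\partial_{r_1}$ and $r_2\partial_{r_2}$ lie in the kernel of $\beta_p$, so $\beta_p$ is a multiple of $d\theta_2\wedge d\theta_1$. The smooth function $\beta(\partial_{\theta_2},\partial_{\theta_1})$ has mean value $1$ on each regular fibre $\{r_1=r_2=\varepsilon\}$. Let $\varepsilon\to0$.
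\end{proof}

Next we correct $\zeta$ along a single fibre.

\begin{lemma}\label{lem:fibre}
For each $q\in N$ there is $\alpha_q\in\Omega_0^1(M)$ such that $\zeta+d\alpha_q$ is positive at all points of $F_q\setminus\Delta$, and equals $\kappa$ near the node of $F_q$ if there is one.
\end{lemma}
\begin{proof}
\emph{Corners.} By Lemma~\ref{lem:corner} we can take $\alpha_q=0$.

\emph{Edges.} The function $\zeta(\partial_\theta,\partial_\psi)$ has mean value $1$ on the regular fibres $\{r=\varepsilon,\ t=0\}$, and hence on the circle $F_q$. So on $F_q$ it equals $1+u'(\psi)$ for a periodic function $u$. Let $\alpha_q$ be $u(\psi)\,d\theta$, cut off outside a neighbourhood of $F_q$. Then $(\zeta+d\alpha_q)(\partial_\theta,\partial_\psi)=1$ on $F_q$.

\emph{Interior points.} If $F_q$ has a node, the ordinary Poincar\'e lemma gives a smooth one-form $\alpha'$, supported near the node, such that $\zeta'=\zeta+d\alpha'$ equals $\kappa$ on a smaller neighbourhood. Otherwise put $\alpha'=0$ and $\zeta'=\zeta$. Let $\Sigma$ be a component of $F_q\setminus\Delta$. By Stokes' theorem $\int_\Sigma\zeta'=\int_\Sigma\zeta>0$. So $\Sigma$ has a positive area form $\mu$ with the same integral as $\zeta'$, which agrees with $\zeta'$ on a sufficiently small neighbourhood of the node. As $\Sigma$ is connected, $\mu-\zeta'|_\Sigma$ has a compactly supported primitive. Extend these primitives to a smooth one-form $\alpha''$ with compact support in $M\setminus(D\cup\Delta)$, and take $\alpha_q=\alpha'+\alpha''$.
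\end{proof}

\begin{theorem}\label{th:main}
Let $f\colon (M^4,D)\to(N^2,\partial N)$ be a homologically essential boundary Lefschetz fibration with connected fibres, with $M$ and $N$ compact, connected and oriented. Then there is an elliptic symplectic form on $M$ which is compatible with $f$ and has zero elliptic residue and imaginary parameter. If $D$ is co-orientable and each of its connected components has parity $1$, this form induces a stable generalized complex structure.
\end{theorem}
\begin{proof}
\emph{Step 1: patching.} The points where $\zeta+d\alpha_q$ is positive, together with the node of $F_q$ if there is one, form an open set containing $F_q$. By compactness this set contains $f^{-1}(U_q)$ for some open neighbourhood $U_q$ of $q$. No form is positive at a point of $\Delta$, so $U_q\setminus\{q\}$ misses $f(\Delta)$. Take a finite subcover of $\{U_q\}$ and a subordinate partition of unity $\{\chi_q\}$, and put
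\[
\eta=\zeta+d\sum_q(f^*\chi_q)\,\alpha_q\ \in\ \Omega_0^2(M).
\]
Since $d\chi_q\wedge\sigma=0$, we have
\[
\eta\wedge f^*\sigma=\sum_q(f^*\chi_q)\,(\zeta+d\alpha_q)\wedge f^*\sigma .
\]
So $\eta$ is positive on $M\setminus\Delta$. If $q\in f(\Delta)$, then $\chi_q=1$ near $q$, so $\eta=\kappa$ near each node. By Lemma~\ref{lem:corner}, $\eta_p=d\theta_2\wedge d\theta_1$ at each $p\in D[2]$.

\emph{Step 2: rescaling.} Choose a smooth function $h\geq0$ on $N$ whose zero set is $Z[2]$. For $\lambda>0$ consider the closed elliptic form
\[
\omega=\eta+f^*\big((1+\lambda h)\,\sigma\big).
\]
Then $\omega^2=A+\lambda B$, where
\[
A=\eta^2+2\,\eta\wedge f^*\sigma,\qquad B=2\,(f^*h)\,\eta\wedge f^*\sigma .
\]
We have $B\geq0$, with equality only on $\Delta\cup D[2]$. At these points $A>0$: on $\Delta$ because $A=\kappa^2$, and on $D[2]$ because $\eta^2=0$ and $\eta$ is positive. So $B>0$ on the compact set $\{A\leq0\}$, and for large $\lambda$ we get $\omega^2>0$ everywhere.

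Outside $\Delta$, the form $\omega$ agrees with $\eta$ on $\ker\varphi$, and on $\Delta$ this kernel is the whole tangent space. Hence $\omega$ is compatible with $f$. Its elliptic residue is zero, since along $D[1]$ we have $\iota_{r\partial_r}\eta=0$ and $\partial_\theta\in\ker\varphi$. Since $h$ vanishes at the corners, \eqref{eq:sigma} shows that $\omega$ has the value \eqref{eq:value} at each double point, in the oriented chart chosen above. In particular it has imaginary parameter.

\emph{Step 3: co-orientation.} Suppose that $D$ is co-oriented and that all parities are $1$. A connected component of $D$ with double points is the preimage of a boundary circle of $N$, with corners $q_1,\dots,q_n$ in cyclic order. Reversing the co-orientation over an edge changes the index at both of its ends. For $j=1,\dots,n-1$ in turn, reverse it over the edge from $q_j$ to $q_{j+1}$ if the index over $q_j$ is $-1$. The product of the indices does not change, so afterwards all $n$ indices are $+1$.

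At each double point the co-orientation is now defined either by the oriented chart $(z_1,z_2)$ or by $(\bar z_1,\bar z_2)$. Formula \eqref{eq:value} is the same in both, so Proposition~\ref{prop:gcs} applies.
\end{proof}

\begin{remark}
If $D\neq\emptyset$, then $f$ is automatically homologically essential. Over the disc this follows from the classification in \cite{BCK}. In general $N\setminus Z$ is then an open surface. By the usual handle description of Lefschetz fibrations \cite[Section 8.2]{GS}, $M\setminus D$ is homotopy equivalent to an oriented $F$-bundle over a connected graph, with one two-cell attached for each node. The fibre class is nonzero in the bundle by the Wang sequence, and attaching two-cells is injective on $H_2$.
\end{remark}

\begin{thebibliography}{CKW2}
\bibitem[BCK]{BCK} S.~Behrens, G.~R.~Cavalcanti and R.~L.~Klaasse, \emph{Classification of boundary Lefschetz fibrations over the disc}, arXiv:1706.09207.
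\bibitem[CG]{CG} G.~R.~Cavalcanti and M.~Gualtieri, \emph{Stable generalized complex structures}, Proc. Lond. Math. Soc. \textbf{116} (2018), arXiv:1503.06357.
\bibitem[CK]{CK} G.~R.~Cavalcanti and R.~L.~Klaasse, \emph{Fibrations and stable generalized complex structures}, Proc. Lond. Math. Soc. \textbf{117} (2018), arXiv:1703.03798.
\bibitem[CKW1]{CKW1} G.~R.~Cavalcanti, R.~L.~Klaasse and A.~Witte, \emph{Self-crossing stable generalized complex structures}, arXiv:2004.07559.
\bibitem[CKW2]{CKW2} G.~R.~Cavalcanti, R.~L.~Klaasse and A.~Witte, \emph{Fibrations in semi-toric and generalized complex geometry}, arXiv:2012.13282.
\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.
\bibitem[GS]{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.
\bibitem[Gua]{Gua} M.~Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. \textbf{174} (2011), 75--123.
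\bibitem[Thu]{Thu} W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.
\bibitem[Voi]{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.
\bibitem[Wit]{Wit} A.~Witte, \emph{The cohomology of the elliptic tangent bundle}, arXiv:2104.04845.
\end{thebibliography}
\end{document}
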